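\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\begin{document}

\title{The $\Lambda$CDM expansion as a global attractor of self-interacting Brans-Dicke theory in $d=5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when ghost-free Brans-Dicke theory in $d=5$, with a potential and no matter, induces the $\Lambda$CDM expansion in $d=4$. A linear analysis by Reyes and Perez Bergliaffa concluded that it cannot. We show that a suitable potential exists if and only if $\omega\ge-1$. For every $\omega>-1$ we construct a potential for which the whole flat $\Lambda$CDM history, radiation included, is an exact solution that attracts all other solutions, up to time reversal. For these values of $\omega$ we also find all the potentials for which a set of solutions of positive measure is asymptotically $\Lambda$CDM. Power laws and non-positive potentials never qualify, and the effective gravitational coupling ends up varying at least at the Hubble rate.
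\end{abstract}

\section{Introduction}

The observed expansion of the universe is well described by the flat $\Lambda$CDM model, whose two main ingredients are of unknown origin \cite{Frieman}. One way to account for them is to assume that spacetime has more than four dimensions. In Induced Matter Theories, a solution of vacuum equations in $d=5$ is restricted to a hypersurface, and the Einstein tensor of the induced metric is read as an energy-momentum tensor \cite{Wesson}. The idea has been carried over to Brans-Dicke (BD) theory, where it yields accelerated expansion \cite{Madriz,Ponce,Rasouli}.

Reyes and Perez Bergliaffa \cite{RPB} asked whether BD theory with a potential in $d=5$ can induce both the acceleration and the non-relativistic matter. They linearized the field equations at the de Sitter critical points, using quadratic and quartic potentials for one family of points, and concluded that it cannot. Their method goes back to Hrycyna and Szyd{\l}owski \cite{HS}, who obtained $\Lambda$CDM-like Hubble functions at linear order in $d=4$, with matter put in by hand. The dependence of those results on the initial conditions was criticized in \cite{GGQ}.

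A different approach is to reconstruct the theory from a prescribed expansion. This is standard in scalar-tensor theories \cite{BEPS,CNP} and in $f(R)$ theories \cite{NO,Dunsby}, where $\Lambda$CDM leads to hypergeometric functions. However, reconstruction gives a single solution, which need not be stable \cite{CB}.

Here we shall answer the question of \cite{RPB} for arbitrary potentials and without linearizing. The conclusion of \cite{RPB} turns out to be false for the theory as a whole. The variables used there cover only non-positive potential energy. With a positive potential, $\Lambda$CDM can be an exact solution and a global attractor. We also give a necessary and sufficient condition on the potential, from which the negative result follows for much larger classes of potentials than those examined in \cite{RPB}.

The reduced equations are derived in Sec.~\ref{s2}. In Sec.~\ref{s3} we state the results, prove that the critical points exhaust the possible late-time behaviours, and study each of them. The global attractor is constructed in Sec.~\ref{s4}, and Sec.~\ref{s5} contains some comments.

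\section{Brans-Dicke theory in $d=5$ and the reduced equations}\label{s2}

We take the Jordan frame action and the line element
\begin{gather}
S=\frac1{2\kappa_5}\int d^5y\sqrt{-\gamma}\Big[\phi R-\frac\omega\phi(\nabla\phi)^2-2V(\phi)\Big],\\
ds^2=-dt^2+a^2(t)\,d\mathbf x^2+\xi^2(t)\,dz^2 .
\end{gather}
Throughout, $\phi>0$, $V$ is of class $C^2$, and $\omega>-4/3$, which is the condition for the scalar not to be a ghost. The 4-dimensional universe is a hypersurface $z=$ constant. Its Ricci scalar appears in the action multiplied by $\phi\xi$, so the effective gravitational coupling is $G_{\rm eff}\propto1/(\phi\xi)$.

Let
\[
k=\omega+1,\qquad \psi=\ln\phi,\qquad U(\psi)=V/\phi,\qquad v=\phi a^3\xi ,
\]
and let a prime denote $d/d\psi$. We collect the expansion rates in a vector
\[
X=(H,h,p)=\big(\dot a/a,\ \dot\xi/\xi,\ \dot\phi/\phi\big),\qquad \theta=\dot v/v=3H+h+p .
\]
For $k>-1/3$ the minisuperspace metric
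\begin{equation}
\langle X,X\rangle=\theta^2-3H^2-h^2-kp^2
\end{equation}
has signature $(+,-,-)$. With a lapse function $\mathcal N$, the Lagrangian is $-v[\langle X,X\rangle/\mathcal N+2\mathcal NU]$. Variation of the lapse gives the constraint
\begin{equation}\label{con}
\mathcal C\equiv\langle X,X\rangle-2U=0 .
\end{equation}
Variation of $a$, $\xi$ and $v$, taken as independent, gives
\[
\tfrac d{dt}[v(H-kp)]=\tfrac d{dt}[v(h-kp)]=vU',\qquad \tfrac d{dt}[v(\theta-kp)]=v(2U+U').
\]
These equations are equivalent to
\begin{equation}\label{sys}
\dot\psi=p,\qquad \dot X+\theta X=F(\psi)\equiv(W,W,P),
\end{equation}
where $W$ and $P$ are determined by
\begin{equation}\label{WP}
3W+P=2U,\qquad W-kP=U' .
\end{equation}

Eqns.~(\ref{con})--(\ref{WP}) agree with the reduced equations of \cite{RPB} under $V\to-V$, once a factor $\phi$ multiplying $dV/d\phi$ is restored in the scalar equation printed there. The requirement $y^2\ge0$ imposed in \cite{RPB} therefore means $V\le0$ in our convention. We allow both signs.

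We shall need two consequences of these equations. First, Eqn.~(\ref{WP}) implies that for every vector $Z$
\begin{equation}\label{FZ}
\langle F,Z\rangle=2U\theta_Z+U'p_Z ,
\end{equation}
where $\theta_Z$ and $p_Z$ are the values of $\theta$ and $p$ on $Z$. Hence the system (\ref{sys}) gives $\dot{\mathcal C}=-2\theta\,\mathcal C$. Second, the quantities $\sigma=H-h$ and $g=\theta-H$ obey
\begin{equation}\label{gs}
\dot\sigma=-\theta\sigma,\qquad \dot g=2U-\theta g=Hp-kp^2+h\sigma,\qquad\text{with}\quad p=g-3H+\sigma .
\end{equation}
The last expression for $\dot g$ contains neither the potential nor $\dot H$.

\section{Dynamical system}\label{s3}

The phase space is the 3-dimensional surface $\mathcal C=0$ in the space of $(\psi,X)$. We call a solution \emph{asymptotically $\Lambda$CDM} if it exists for all large $t$, $H\to H_\Lambda>0$, and $a^3(H^2-H_\Lambda^2)$ has a finite positive limit. The value of $H_\Lambda$ may depend on the solution. We say that \emph{$\Lambda$CDM emerges} if the initial data of such solutions form a set of positive measure. Our results are the following.

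\medskip\noindent\textbf{(A) Global attractor.} \emph{Let $\omega>-1$, $H_\Lambda>0$, $r\ge0$, and}
\begin{equation}\label{hist}
\hat H(N)^2=H_\Lambda^2\big(1+e^{-3N}+re^{-4N}\big).
\end{equation}
\emph{There is a positive analytic potential on $0<\phi<\infty$ for which $H=\hat H(\ln a)$, $0<a<\infty$, is an exact solution. Every solution, after reversing time if necessary, exists for all $t\ge t_0$, has $a\to\infty$, and satisfies for some $a_*>0$}
\begin{equation}\label{track}
\left|\frac{H}{\hat H(\ln(a/a_*))}-1\right|\le K\Big(\frac{a(t_0)}{a}\Big)^2\qquad\text{for all }t\ge t_0 .
\end{equation}
\emph{The constant $K$ depends only on $\omega$ and on the initial value of the distance $\eta$ to the exact solution, defined in Eqn.~(\ref{eta}). As $a\to\infty$, the left-hand side is $O(a^{-4-1/(\omega+1)})$.}

\medskip\noindent\textbf{(B) Classification.} \emph{For $-4/3<\omega<-1$, $\Lambda$CDM does not emerge for any potential. For $\omega=-1$ it emerges for some potential. For $\omega>-1$ it emerges if and only if, as $u\equiv\phi^{\omega+1}\to\infty$,}
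\begin{equation}\label{class}
V=\frac{H_\Lambda^2\,\phi}{2(\omega+1)^2}\left[(3\omega+4)(4\omega+5)-\frac{2(3\omega+4)B}{u}-\frac{\omega B^2}{u^2}-\frac{C+o(1)}{u^3}\right]
\end{equation}
\emph{for some constants $H_\Lambda>0$, $B\in\mathbb R$ and $C>0$. In that case it occurs for an open set of initial data.}

\medskip\noindent\textbf{(C) Gravitational coupling.} \emph{For $\omega\ne-1$ and any potential, $|\dot G_{\rm eff}/G_{\rm eff}|$ tends to a limit not smaller than $H_\Lambda$ along every asymptotically $\Lambda$CDM solution.}

\medskip
In the rest of this section $k\ne0$. When dealing with a single asymptotically $\Lambda$CDM solution we set $H_\Lambda=1$, so that $\Delta\equiv H-1\sim Me^{-3t}$ with $M>0$. We shall often use the following consequence of variation of constants:
\begin{equation}\label{el}
\text{if }\dot f=(c+o(1))f+d+o(1),\ c\neq0,\text{ then }f\to-d/c,\text{ unless }c>0\text{ and }|f|=e^{ct+o(t)} .
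\end{equation}

Table~\ref{T} lists the critical points with the labels of \cite{RPB}. The points $P_{5\pm}$ of that paper have the same $X$ as $P_{2\pm}$ and differ only in the slope of the potential, so we do not distinguish them.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline
Point & $h$ & $p$ & $\theta$ & $2U$\\ \hline
$P_1$ & $1$ & $0$ & $4$ & $12$\\[1mm]
$P_{2\pm}$ & $-3-p$ & $\dfrac{-3\pm\sqrt{-15-12\omega}}{\omega+2}$ & $0$ & $0$\\[3mm]
$P_6$ & $1$ & $1/k$ & $4+1/k$ & $(3+1/k)(4+1/k)$\\ \hline
\end{tabular}
\caption{Possible limits of an asymptotically $\Lambda$CDM solution, in units $H_\Lambda=1$.}\label{T}
\end{table}

\subsection{Convergence to the critical points}\label{s31}

We show first that every asymptotically $\Lambda$CDM solution tends to one of these points, whatever the potential. Define
\[
\vartheta=g+1=\theta-\Delta,\qquad s=\sigma\exp\Big(-\int_t^\infty\Delta\,dt\Big).
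\]
Eqn.~(\ref{gs}) becomes
\begin{align}
\dot s&=-\vartheta s,\\
\dot\vartheta&=Q(s)+(1+8k-2ks)\vartheta-k\vartheta^2+O(e^{-3t})(1+|s|)(1+|s|+|\vartheta|),\label{vt}
\end{align}
where
\[
Q(s)=-(1+k)s^2+2(1+4k)s-4(1+4k).
\]
The polynomial $Q$ is concave. It is negative everywhere if $k>-1/4$, it equals $-3s^2/4$ if $k=-1/4$, and $Q(0)>0$ if $k<-1/4$. The sign of $s$ is constant. If $s\equiv0$, the first two steps below are not needed.

\emph{Step 1: $|s|$ has a limit in $[0,\infty]$.} Otherwise there is a sequence of local maxima of $|s|$ tending to its upper limit, and a sequence of local minima tending to its lower limit. At the maxima $\vartheta=0$ and $\dot\vartheta\ge0$. By Eqn.~(\ref{vt}), $s$ tends along them to a finite value $s_1\ne0$ with $Q(s_1)\ge0$. This forces $k<-1/4$. Along the minima $s\to s_2$, with $|s_2|<|s_1|$ and $Q(s_2)\le0$. But $Q(0)>0$ and concavity give $Q(s_2)>0$, a contradiction.

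\emph{Step 2: the limit is finite.} Suppose $|s|\to\infty$ and let $\rho=\vartheta/|s|$, so that $\dot\rho=(\dot\vartheta+\vartheta^2)/|s|$. Since $1+k>2/3$, there is $\rho_0>0$ such that $\dot\rho\le-|s|/2$ at late times whenever $|\rho|\le\rho_0$. As $|s|$ is unbounded, $\rho\le0$ at arbitrarily late times. Hence eventually $\rho\le-\rho_0$. Then $d|s|/dt\ge\rho_0s^2$, and $s$ diverges in finite time, a contradiction.

\emph{Step 3: $\vartheta$ converges.} With $s\to s_\infty$, Eqn.~(\ref{vt}) reads $\dot\vartheta=\Phi(\vartheta)+o(1)(1+|\vartheta|)$, where $\Phi$ is quadratic with leading coefficient $-k\neq0$. At large $|\vartheta|$ the quadratic term drives $\vartheta$ back on one side, and to a finite-time divergence on the other. So $\vartheta$ is bounded. A level at which $\Phi\ne0$ can be crossed at late times in one direction only. Hence $\vartheta$ tends to a zero of $\Phi$.

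If $s_\infty\ne0$, then $\vartheta\to0$ and $Q(s_\infty)=0$. This gives $P_{2\pm}$, and requires $k<-1/4$. If $s_\infty=0$, then $\Phi=(\vartheta-4)-k(\vartheta-4)^2$, which gives $P_1$ or $P_6$.

Since $-\dot G_{\rm eff}/G_{\rm eff}=h+p$ tends to $1$, $-3$ and $1+1/k$ at $P_1$, $P_{2\pm}$ and $P_6$ respectively, and $k>-1/3$, statement (C) follows.

The invariant set $\sigma=0$ has measure zero, so we assume $\sigma\ne0$ when estimating measures. Then $P_6$ can be a limit only if $4+1/k\ge0$, since $s\to0$. Equality is also impossible. Indeed, for $k=-1/4$ and $\vartheta\to0$ we have $|s|=e^{o(t)}$, and $f=\vartheta/s^2$ obeys $\dot f=-(1+o(1))f-3/4+o(1)$. Thus $\vartheta<0$ eventually, and $|s|$ increases. For $\sigma\neq0$, therefore, $P_6$ is a limit only if $k>0$ or $-1/3<k<-1/4$.

\subsection{$P_1$}

Here $\theta\to4$, so $\sigma=o(\Delta)$. With $y=g-3\to0$, Eqn.~(\ref{gs}) gives
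\[
p=y-3\Delta+o(\Delta),\qquad \dot y=(1+o(1))(y-3\Delta)+o(\Delta).
\]
Applying (\ref{el}) to $e^{3t}y$ we get $y\sim\frac34\Delta$ and $p\sim-\frac94\Delta$. Hence $\psi$ has a finite limit $\psi_*$, and $\psi-\psi_*\sim\frac34\Delta$. The equation $\dot p+\theta p=P(\psi)$ requires $P(\psi_*)=0$. Applying (\ref{el}) to $e^{3t}p$ then gives $P'(\psi_*)=-3$.

So $\psi_*$ is an isolated zero of $P$, and there are at most countably many equilibria of this kind. At each of them the linearized system is
\[
\dot\psi=p,\qquad \dot p=-4p-3(\psi-\psi_*),\qquad \dot\sigma=-4\sigma ,
\]
with eigenvalues $-1$, $-3$ and $-4$. By the strong stable manifold theorem \cite{HPS}, the orbits that approach such an equilibrium as $O(e^{-2t})$ form a $C^1$ surface. Our solutions approach it as $e^{-3t}$. Consequently, the asymptotically $\Lambda$CDM solutions that tend to $P_1$ have measure zero.

\subsection{$P_{2\pm}$}\label{s33}

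We use a form of the Liouville measure on cosmological solutions \cite{GHS}. The vector field (\ref{sys}) has divergence $-4\theta$ in the space of $(\psi,X)$, while $\dot{\mathcal C}=-2\theta\mathcal C$ and $\dot\sigma=-\theta\sigma$. Therefore the measure $\sigma^{-2}\delta(\mathcal C)\,d\psi\,d^3X$ is invariant. Its flux through a section $\psi=$ constant,
\begin{equation}
d\nu=|p|\,\sigma^{-2}\,\delta(\mathcal C)\,d^3X ,
\end{equation}
is preserved when orbits pass transversally from one section to another. A family of orbits with $\nu=0$ has measure zero in phase space.

Now let $-1/3<k<-1/4$. At $P_{2\pm}$ we have $p<0$ and $\sigma\neq0$. The solutions that tend to these points, with any $H_\Lambda$, are thus a countable union of families, on each of which
\[
p\le-1/L,\qquad |X|\le L,\qquad |\sigma|\ge1/L
\]
after a fixed section has been crossed, for a fixed $L$. Use $(\theta,\sigma,H)$ as coordinates for $X$. Then $\mathcal C$ is quadratic in $H$, and
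\[
\partial_H\mathcal C=2(1+4k)p-2\theta
\]
is bounded away from zero when $|\theta|\le\varepsilon$ and $\varepsilon$ is small. So the orbits of the family that have $|\theta|\le\varepsilon$ on all sections $\psi\le-j$ have $\nu\le L'\varepsilon$, with $L'$ independent of $j$ and $\varepsilon$. Since $\theta\to0$, these subfamilies increase to the whole family as $j\to\infty$. Letting $\varepsilon\to0$ we obtain $\nu=0$. The solutions that tend to $P_{2\pm}$ have measure zero.

\subsection{$P_6$}

At this point $kp\to1$, so $u=\phi^k=e^{t+o(t)}$ and $|\sigma|=e^{-\theta_0t+o(t)}$, where $\theta_0=4+1/k$.

\subsubsection{$\omega<-1$}

By Sec.~\ref{s31} we need only consider $-1/3<k<-1/4$, for which $0<\theta_0<1$. As $\psi\to-\infty$, $2U$ tends to $H_\Lambda^2\theta_0(\theta_0-1)\ne0$. Hence all the solutions in question have the same $H_\Lambda$, which we set to 1.

Each of them eventually has $X$ in a fixed small neighbourhood of $P_6$, and satisfies $|H-1|\le u^{-2}$ and $|\sigma|\ge u^{-1}$. We again split them into countably many families, according to the section beyond which this holds. In the coordinates $(H,\sigma,p)$ we have $\partial_p\mathcal C=2(\theta-kp)$, which is close to $2(\theta_0-1)\ne0$. On a late section, each family therefore has
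\[
\nu\le\text{const}\cdot u^{-2}\int_{|\sigma|\ge1/u}\frac{d\sigma}{\sigma^2}=O(u^{-1}).
\]
Since $\nu$ does not depend on the section, it vanishes. Together with the results for $P_1$ and $P_{2\pm}$, this proves (B) for $-4/3<\omega<-1$.

\subsubsection{$\omega>-1$}

Define
\begin{equation}\label{G}
G(x)=\langle(1,1,x),(1,1,x)\rangle=12+8x+(1-k)x^2 .
\end{equation}
For $H_\Lambda=1$, Eqn.~(\ref{class}) is the same as
\begin{equation}\label{class2}
2U=G\Big(\frac{1-B/u}{k}\Big)-\frac{C+o(1)}{k^2u^3}.
\end{equation}

\emph{Necessity.} If $\Lambda$CDM emerges, the previous subsections show that some asymptotically $\Lambda$CDM solution tends to $P_6$. Along it $\sigma=o(\Delta)$, because $\theta_0>4$. Let $y=g-3\to1/k$ and $\zeta=1-ky$. Then $H-kp=\zeta+(1+3k)\Delta+o(\Delta)$. From Eqn.~(\ref{gs}) and $\dot u=kpu$ we get
\[
\frac{d}{dt}(u\zeta)=-(1+3k+o(1))\,u\Delta .
\]
The right-hand side is integrable, so $u\zeta$ has a limit $B$. It follows that $d\ln(a/u)/dt=H-kp=O(1/u)$ is integrable, so $u$ is asymptotic to a positive multiple of $e^t$. Integrating the displayed equation from $t$ to infinity gives
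\[
\zeta=\frac Bu+\frac{1+3k}{2}\Delta+o(\Delta).
\]
The constraint reads
\[
2U=(y+4+\Delta)^2-4(1+\Delta)^2-k(y-3\Delta)^2+o(\Delta)=G(y)+\frac{2(1+3k)}{k}\Delta+o(\Delta).
\]
We substitute $y=(1-\zeta)/k$, and use that $dG/dx=2(1+3k)/k$ at $x=1/k$. The result is
\[
2U=G\Big(\frac{1-B/u}{k}\Big)-\frac{(1+k)(1+3k)}{k^2}\Delta+o(\Delta).
\]
The solution sweeps all large values of $u$. This is therefore Eqn.~(\ref{class2}), with $C=(1+k)(1+3k)\lim u^3\Delta>0$.

\emph{Sufficiency.} Assume Eqn.~(\ref{class2}). We have no control of the derivative of the remainder, so we use variables in which $U'$ does not appear. At fixed $g$ and $\sigma$, $\partial_H\mathcal C=2(1+3k)p\neq0$. Near $P_6$ the constraint thus gives $H$ as an analytic function of $(g,\sigma,U)$, whose derivatives at $P_6$ are
\begin{equation}\label{der}
\partial_gH=-1,\qquad\partial_\sigma H=0,\qquad\partial_UH=\frac{k}{1+3k}.
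\end{equation}
Let
\[
q=\frac1u,\qquad \chi=g-3-\frac{1-Bq}{k},\qquad D=U-\frac12G\Big(\frac{1-Bq}{k}\Big)\sim-\frac{Cq^3}{2k^2}.
\]
Then $H-1$ and $\dot\chi=2U-\theta g-Bpq$ are analytic functions of $(\chi,\sigma,D,q)$. Both vanish for all small $q$ when $\chi=\sigma=D=0$, since in that case $H=1$, $p=(1-Bq)/k$ and $\dot g=p-kp^2=Bpq$. With $\ell=|\chi|+|\sigma|+q$, Eqns.~(\ref{gs}) and (\ref{der}) give
\begin{gather*}
\dot\chi=-\theta_0\chi+D+O\big(\ell\,(|\chi|+|\sigma|+|D|)\big),\\
\dot\sigma=-(\theta_0+O(\ell))\sigma,\qquad \dot q=-(1+O(\ell))q .
\end{gather*}
Hence $\chi^2+\sigma^2+q^2$ decays exponentially for all sufficiently small data with $q>0$, and these form an open set. For such solutions $\sigma=o(q^3)$, and (\ref{el}) applied to $\chi/q^3$ gives $\chi\sim D/(\theta_0-3)=kD/(1+k)$. By Eqn.~(\ref{der}),
\[
H-1=-\chi+\frac{kD}{1+3k}+o(q^3)=\frac{(C+o(1))\,q^3}{(1+k)(1+3k)} .
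\]
Finally, $d\ln(aq)/dt=H-kp=O(q)$ is integrable, so $aq$ tends to a positive constant. All these solutions are asymptotically $\Lambda$CDM, which proves (B) for $\omega>-1$.

\section{The global attractor}\label{s4}

We now prove (A), and then the remaining case $\omega=-1$ of (B). Until Sec.~\ref{s44}, $k>0$.

\subsection{The potential}\label{s41}

Let a subscript $N$ denote $d/dN$, and set $\epsilon=-\hat H_N/\hat H$. By Eqn.~(\ref{hist}), $2\epsilon$ is the mean of the exponents $n=0,3,4$, weighted by the density fractions, and $-2\epsilon_N$ is their variance. Since $n^2\le4n$,
\begin{equation}\label{eps}
0<\epsilon<2,\qquad -2\epsilon(2-\epsilon)\le\epsilon_N<0 .
\end{equation}

We look for a solution with $\xi=a=e^N$ and $X=\hat X=(\hat H,\hat H,\hat p)$, where $\hat p=\hat Hw/k$. Eqn.~(\ref{gs}) becomes $3\dot H+\dot p=Hp-kp^2$, that is,
\begin{equation}\label{ric}
w_N=(1+\epsilon)w-w^2+3k\epsilon .
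\end{equation}
Let $w_+(\epsilon)>1$ be the positive root of the right-hand side. We claim that Eqn.~(\ref{ric}) has a solution on the whole line with
\begin{equation}\label{wb}
1\le w\le w_+(2),\qquad -(2-\epsilon)w\le w_N\le0 .
\end{equation}

To see this, start at $N=-j$ with $w=w_+(\epsilon)$, so that $w_N=0$ there. The solution stays positive. Since $w_{NN}=(1+\epsilon-2w)w_N+(w+3k)\epsilon_N$, we have $w_N\le0$ from then on, and hence $w_+(\epsilon)\le w\le w_+(2)$. The quantity
\[
Y=w_N+(2-\epsilon)w=3w-w^2+3k\epsilon
\]
is initially positive. By Eqn.~(\ref{eps}) it obeys $Y_N\ge(2\epsilon-1-2w)Y+3(2-\epsilon)w$, so it stays positive. A subsequence of these solutions converges as $j\to\infty$, and the limit satisfies (\ref{wb}).

The potential is defined parametrically by
\begin{equation}\label{pot}
\ln\phi=\frac1k\int_0^Nw\,dN,\qquad V=\frac12\,\phi\,\hat H^2\,G(w/k).
\end{equation}
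The first relation is an analytic diffeomorphism of the line, whose inverse we call $\hat N(\psi)$. From $Y\ge0$ we get $w^2\le3w+6k$, and so
\begin{equation}\label{G6}
G(w/k)\ge6+5w/k+w^2/k^2>6 .
\end{equation}
Thus $V$ is analytic and positive on $0<\phi<\infty$.

It remains to check the field equations. The constraint holds by construction. Write $d\hat X/dt+\hat\theta\hat X=(\tilde W,\tilde W,\tilde P)$. Eqn.~(\ref{ric}) says that $3\tilde W+\tilde P=2U$. The time derivative of the constraint then gives $(\tilde W-k\tilde P-U')\hat p=0$. As $\hat p>0$, Eqn.~(\ref{WP}) is satisfied, and the history (\ref{hist}) is an exact solution.

Without radiation ($r=0$) the construction is explicit. The function $u=\phi^k$ obeys $u_{NN}=(1+\epsilon)u_N+3k\epsilon u$, with $\epsilon=\frac32(1+a^3)^{-1}$, and vanishes at $a=0$. Therefore
\[
\phi^{\omega+1}\propto a^{3\alpha}\,{}_2F_1\big(\alpha,\alpha-\tfrac13;2\alpha+\tfrac16;-a^3\big),\qquad \alpha=\frac{5+\sqrt{97+72\omega}}{12}.
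\]

\subsection{A Lyapunov function}

As in the Hamilton-Jacobi approach of Salopek and Bond \cite{SB}, we compare solutions at equal values of the scalar field. Their attractor argument is linear and isotropic, whereas we need one that is valid for arbitrary data.

Regard $\hat X$ as a function of $\psi$, so that $\hat p\hat X'=F-\hat\theta\hat X$. Since $U>0$, the constraint places $X$ on a two-sheeted hyperboloid. The sheets are distinguished by the sign of $\theta$, and are exchanged by time reversal. We take $X$ on the same sheet as $\hat X$, and define their hyperbolic distance $\eta\geq0$ by
\begin{equation}\label{eta}
\cosh\eta=\frac{\langle X,\hat X(\psi)\rangle}{2U(\psi)} .
\end{equation}
Either $\eta\equiv0$, or $\eta$ never vanishes. By Eqn.~(\ref{FZ}),
\[
b\equiv\frac{\langle F,\hat X\rangle}{2U}=\hat\theta+\frac{U'\hat p}{2U},\qquad
\beta\equiv\frac{\langle F,X\rangle}{2U}=\theta+\frac{U'p}{2U}.
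\]
Differentiating Eqn.~(\ref{eta}) and using these relations, we find
\begin{align*}
\frac{d\cosh\eta}{dt}&=b-\beta\cosh\eta+\frac p{\hat p}(\beta-b\cosh\eta)\\
&=-b\sinh^2\eta+(\beta-b\cosh\eta)\Big(\frac p{\hat p}-\cosh\eta\Big).
\end{align*}

The plane $H=h$ contains both $\hat X$ and $F$. Let $e_1$ be a unit spacelike vector in this plane, orthogonal to $\hat X$. Let $e_2\propto(1,-3,0)$ be the unit normal to the plane. For some $\gamma$ and $f$,
\begin{equation}\label{dec}
X=\cosh\eta\,\hat X+\sqrt{2U}\sinh\eta\,(\cos\gamma\,e_1+\sin\gamma\,e_2),\qquad F=b\hat X+fe_1 .
\end{equation}
Since $p_{e_2}=0$, it follows that
\[
\beta-b\cosh\eta=-\frac{f\sinh\eta\cos\gamma}{\sqrt{2U}},\qquad
\frac p{\hat p}-\cosh\eta=\frac{\sqrt{2U}\,p_{e_1}\sinh\eta\cos\gamma}{\hat p},\qquad fp_{e_1}=P-b\hat p .
\]
We obtain the exact identity
\begin{equation}\label{lyap}
\dot\eta=-\Big(b\sin^2\gamma+\frac P{\hat p}\cos^2\gamma\Big)\sinh\eta .
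\end{equation}

For the potential (\ref{pot}), the field equations along $\hat X$ give $P/\hat p=\mu\hat H$, where by (\ref{wb})
\begin{equation}\label{mu}
\mu=4-\epsilon+\frac{w_N}{w}+\frac wk>2 .
\end{equation}
They also give $F-(P/\hat p)\hat X=-\hat H^2(w_N/w)\,(1,1,0)$. As $w_N\le0$ and $\langle(1,1,0),\hat X\rangle=12\hat H+4\hat p>0$, we have $b\ge P/\hat p$. In terms of a time $\tau$ defined by $d\tau=\hat H(\hat N(\psi))\,dt$ and $\tau(t_0)=0$, we conclude that
\begin{equation}\label{decay}
\frac{d\eta}{d\tau}\le-\mu\sinh\eta\le-2\sinh\eta .
\end{equation}

\subsection{Convergence}

By (\ref{wb}) and (\ref{G6}), $\hat X/\hat H$ stays in a compact set of timelike vectors with positive components. Eqn.~(\ref{dec}) then gives a constant $K_1=K_1(\omega)$ such that
\begin{equation}\label{comp}
|H/\hat H-1|,\ |h/\hat H-1|,\ |p/\hat p-1|\ \le K_1\sinh\eta .
\end{equation}
By Eqn.~(\ref{decay}), the integral of $\sinh\eta\,d\tau$ over any interval starting at $t$ is at most $\eta(t)/2$. Now $d\ln a/d\tau=H/\hat H$ and $d\hat N/d\tau=p/\hat p$. So the increments of $\ln a$ and of $\hat N$ both differ from $\tau$ by at most $K_1\eta_0/2$, where $\eta_0=\eta(t_0)$.

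In particular, $\hat N$ is bounded below, and $\hat H$ is bounded above. Hence $\tau$, $\psi$ and $X$ remain bounded on bounded intervals of $t$, and the solution exists for all $t\ge t_0$. Since $\hat H\ge H_\Lambda$, both $\tau$ and $a$ tend to infinity.

The same integral bound shows that $\ln a-\hat N$ tends to a constant $\ln a_*$, with
\[
|\ln(a/a_*)-\hat N|\le K_1\eta(t).
\]
Combining this with (\ref{comp}) and $|\hat H_N/\hat H|<2$, we see that the left-hand side of Eqn.~(\ref{track}) is at most $K_2\,\eta(t)$, where $K_2$ depends only on $\omega$ and $\eta_0$. Eqn.~(\ref{track}) follows, because
\[
\eta\le\eta_0e^{-2\tau}\le\eta_0e^{K_1\eta_0}\big(a(t_0)/a\big)^2 .
\]

At late times, Eqn.~(\ref{ric}) gives $(w-1)_N\le-(w-1)+O(e^{-3N})$. So $w-1$ and $w_N$ are $O(e^{-N})$, and $\mu=4+1/k+O(e^{-\tau})$. Eqn.~(\ref{decay}) then yields $\eta=O(a^{-4-1/k})$. This completes the proof of (A).

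\subsection{$\omega=-1$}\label{s44}

For $k=0$, Eqn.~(\ref{ric}) is replaced by $\hat p_N=\hat p+3\epsilon\hat H$. Take a positive solution on $N\ge0$, and define $\psi=\int\hat p\,dN/\hat H$ and $2U=\langle\hat X,\hat X\rangle$. Both $\hat p$ and $\psi$ are asymptotic to positive multiples of $e^N$. This fixes $V$ at large $\phi$, and we extend it smoothly to the remaining values. As in Sec.~\ref{s41}, $\hat X$ is a solution.

The derivation of Eqn.~(\ref{lyap}) still applies. At large $\psi$, both $U$ and $\hat p$ increase, so $b$ and $P/\hat p=\hat\theta+\hat p'$ exceed $\hat\theta>\hat p$. Moreover, $\hat X/\sqrt{2U}$ tends to the timelike vector $(0,0,1)$, so $|X-\hat X|\le\text{const}\cdot\hat p\sinh\eta$.

For the open set of data with $\psi$ large and $\eta$ small, we therefore have $\hat p/2\le p\le2\hat p$ and $d\eta/d\psi\le-\eta/2$ at all later times. These solutions exist for all $t\geq t_0$, because $\hat p=O(\psi)$. Both $H-\hat H$ and $d(\ln a-\hat N)/d\psi=H/p-\hat H/\hat p$ are $O(\psi e^{-\psi/2})$. Thus $a/\psi$ tends to a positive constant, and $H-\hat H(\ln(a/a_*))$ decays faster than any power of $a$, for some $a_*>0$. Hence $\Lambda$CDM emerges, and the proof of (B) is complete.

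\section{Discussion}\label{s5}

We have shown that ghost-free BD theory in $d=5$ admits a potential from which the $\Lambda$CDM expansion emerges if and only if $\omega\ge-1$. For $\omega>-1$, the potential (\ref{pot}) produces the radiation, matter and accelerated eras with no matter in the bulk and with a metric that depends on time only. The constant in Eqn.~(\ref{track}) does not depend on the initial value of $\phi$. Solutions that start early enough, at a bounded distance $\eta_0$, therefore follow all three eras. No richer structure in $d=5$ is needed to obtain this expansion history.

Eqn.~(\ref{class}) also shows what remains of the result of \cite{RPB}. For every $\omega>-4/3$ other than $-1$, $\Lambda$CDM does not emerge for any non-positive potential, nor for any power law $V_0\phi^n$. Indeed, a power law would need $n=1$, and then $C=0$. Two terms are enough, however: $V=\Lambda\phi-c\,\phi^{-2-3\omega}$, with $\Lambda,c>0$, works for every $\omega>-1$. The emergence is robust under changes of the initial data, but it requires the potential to be matched to $\omega$.

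The real obstruction is statement (C). For $\omega\neq-1$, no potential gives an asymptotically $\Lambda$CDM solution with a slowly varying gravitational coupling. On the exact solution of Sec.~\ref{s41}, the fifth dimension grows like $a$ and $-\dot G_{\rm eff}/G_{\rm eff}>H$ at all times, far above the observational bounds \cite{Uzan}. A related tension between acceleration and a constant coupling was found by Steinhardt and Wesley \cite{SW} for compactifications of Einstein gravity. The model thus reproduces the expansion of $\Lambda$CDM, but we do not claim that it is observationally viable. We have not treated spatial curvature, inhomogeneous perturbations, the range $\omega\le-4/3$, or the full classification of potentials at $\omega=-1$.

\end{document}
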